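\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\Tn}{\mathcal{T}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short derivation from a heterogeneous Rayleigh gas]{A Short Derivation of the Non-autonomous Linear Boltzmann Equation from a Heterogeneous Rayleigh Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

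\begin{abstract}
A tagged hard sphere moves on the three-dimensional torus through a heterogeneous gas of spheres which do not see one another. Matthies and Stone proved that in the Boltzmann-Grad limit its distribution converges in $L^1$, uniformly on bounded time intervals, to a solution of a non-autonomous linear Boltzmann equation. We give a short, self-contained proof under weaker hypotheses. It combines Gallavotti's lower bound on the probability of a collision history with Fatou's lemma. Re-collisions are excluded without any estimate, by varying the tangential velocity of a collision partner, which has no effect on the tagged particle.
\end{abstract}

\maketitle

\section{Introduction}

A gas of $N$ hard spheres of diameter $\eps$ has a mean free path of order one when $N\eps^2=1$. In this Boltzmann-Grad scaling one expects the deterministic motion to be described, for large $N$, by a kinetic equation. For the nonlinear Boltzmann equation this was proved for short times by Lanford \cite{Lan}, and for as long as a regular solution exists by Deng, Hani and Ma \cite{DHM}; see \cite{BGSS} for an exposition. Following one tagged particle in a prescribed medium leads instead to a linear Boltzmann equation. For an interacting medium at equilibrium this limit is treated in \cite{BLLS,BGS,Fou}.

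The simplest medium is the Lorentz gas of fixed random scatterers. Gallavotti \cite{Gal} computed the contribution of the trajectories that hit no scatterer twice, and used conservation of mass to show that nothing else survives in the limit. An account of this argument and an alternative to it are in \cite{Gol}, and more general distributions of scatterers are covered by \cite{Spo}.

In the Rayleigh gas the scatterers move and have the same mass as the tagged particle, but do not interact with each other. The speed of the tagged particle now varies and its collision rate is unbounded. Matthies, Stone and Theil \cite{MST} treated homogeneous non-equilibrium backgrounds with the semigroup method on collision trees of \cite{MT}, and Matthies and Syntaka \cite{MSy} added error bounds. Nota, Winter and Lods \cite{NWL} carried Gallavotti's method over to a homogeneous Poisson background with Maxwellian velocities. They obtained a rate of convergence by estimating re-collisions and moments of the number of collisions. The heterogeneous non-equilibrium gas, whose limit equation is non-autonomous, was treated by Matthies and Stone \cite{MS}.

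This paper gives a new proof of the main theorem of \cite{MS}, which is contained in theorem~\ref{thm-main} below. The strategy is Gallavotti's, and \cite{NWL} is the closest earlier implementation of it. We take from \cite{MS,MST} the space of trees, the one-sided comparison of densities on it, and the reduction of re-collisions to a null set at $\eps=0$.

The proof is short for three reasons. First, all re-collisions, before or after the intended collision and with any winding around the torus, confine one two-dimensional velocity to a countable union of curves. No cases need to be distinguished and no geometric estimate is made. Second, conservation of mass for the limit equation follows from a telescoping sum and a one-line consequence of conservation of energy. Third, the limit is taken one tree at a time, so neither the velocities nor the number of collisions are truncated. The evolution systems, the $\eps$-dependent Boltzmann equation and the empirical Kolmogorov equation of \cite{MS} are not needed.

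\section{Model and Main Result}

Let $U=\R^3/\Z^3$, with distance $|x-y|$, and let $Z=U\times\R^3$. We write $z=(x,v)$, $S_tz=(x+tv,v)$ and $\pair{\varphi}{h}=\int_Z\varphi h\dd z$. Fix $T<\infty$, and for $N\geq5$ put $\eps=N^{-1/2}$.

The tagged particle starts at $\omega_0\in Z$ with density $f_0$. The background particles start at $\omega_1,\dots,\omega_N\in Z$, each with density $g_0$, and all these variables are independent. Particles move freely, except when the tagged particle, at $(x,v)$, meets a background particle at $(x+\eps\nu,w)$ with $\nu\in\Sph$ and $(v-w)\cdot\nu>0$. Their velocities then jump to
\begin{equation}\label{eq-rule}
v'=v-((v-w)\cdot\nu)\nu,\qquad w'=w+((v-w)\cdot\nu)\nu .
\end{equation}
As in \cite{MS}, a pair that overlaps at time zero separates without colliding. The motion is left undefined from any time at which there is a multiple contact or an accumulation of collisions.

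\begin{deff}
For a Borel set $\Omega\subset Z$, let $\hat f^N_t(\Omega)$ be the probability that the motion is defined up to time $t$ and that the tagged particle is then in $\Omega$.
\end{deff}

The motion is known to be defined almost surely \cite{MS}, but we use only that $\hat f^N_t(Z)\leq1$. By lemma~\ref{lem-ac} the measure $\hat f_t^N$ has a density, which we denote by the same symbol.

\begin{deff}\label{def-adm}
Put $\bar g(w)=\esssup_{x\in U}g_0(x,w)$. The probability densities $f_0,g_0$ are \emph{admissible} if
\begin{equation}\label{eq-mom}
\pair{|v|}{f_0}<\infty,\qquad M_g:=\int_{\R^3}\bar g(w)(1+|w|^2)\dd w<\infty,
\end{equation}
and $g_0(\cdot,w)$ is continuous on $U$ for almost every $w$.
\end{deff}

After a change on a null set, $f_0$ and $g_0$ are Borel, and $g_0(\cdot,w)$ is continuous and bounded by $\bar g(w)$ for every $w$. Set $g_t(x,w)=g_0(x-tw,w)$ and
\[
b_t(z,\nu,w)=g_t(x,w)[(v-w)\cdot\nu]_+,\qquad L_t(z)=\iint b_t(z,\nu,w)\dd\nu\dd w .
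\]
Double integrals are always over $\Sph\times\R^3$. Since $\int_{\Sph}[u\cdot\nu]_+\dd\nu=\pi|u|$, we have
\begin{equation}\label{eq-L}
L_t(z)\leq\pi M_g(1+|v|).
\end{equation}
The collision operator is $Q_t[h]=Q_t^+[h]-L_th$, where
\[
Q_t^+[h](x,v)=\iint h(x,v')g_t(x,w')[(v-w)\cdot\nu]_+\dd\nu\dd w .
\]
The involution $(v,w,\nu)\mapsto(v',w',-\nu)$ preserves both the measure and $(v-w)\cdot\nu$. Hence, for $\varphi,h\geq0$,
\begin{equation}\label{eq-dual}
\pair{\varphi}{Q_t^+[h]}=\int_Z h(z)\iint\varphi(x,v')\,b_t(z,\nu,w)\dd\nu\dd w\dd z .
\end{equation}
In particular $\pair{1}{Q_t^+[h]}=\pair{L_t}{h}$. The limit equation is
\begin{equation}\label{eq-boltz}
\partial_tf_t+v\cdot\partial_xf_t=Q_t[f_t],\qquad f_{t=0}=f_0 .
\end{equation}
By a \emph{solution} we mean a measurable $f\geq0$ with $\sup_{t\leq T}\pair{1+|v|}{f_t}<\infty$ such that, for every $t\in[0,T]$,
\begin{equation}\label{eq-mild}
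f_t(S_tz)=f_0(z)+\int_0^tQ_s[f_s](S_sz)\dd s\quad\text{for almost every }z .
\end{equation}
By \eqref{eq-L} and \eqref{eq-dual}, the gain and loss terms are then integrable on $[0,T]\times Z$. A solution therefore lies in $C([0,T];L^1(Z))$, conserves mass and satisfies \eqref{eq-boltz} in the sense of distributions.

\begin{thm}\label{thm-main}
If $f_0$ and $g_0$ are admissible, then \eqref{eq-boltz} has a unique solution $f$, and
\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}\|\hat f^N_t-f_t\|_{L^1(Z)}=0 .
\]
\end{thm}

\subsection{Remarks}
\begin{enumerate}
\item Theorem 2.4 of \cite{MS} assumes in addition a second moment for $f_0$, a weighted $L^\infty$ bound on $\bar g$, and Sobolev and H\"older bounds on $g_0$ in $x$. Its limit is the sum of the series \eqref{eq-series} below, so it is the same function $f$.
\item The continuity of $g_0$ can also be dropped; see proposition~\ref{prop-meas}.
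\item Like \cite{MS}, and unlike \cite{NWL,MSy}, we obtain no rate of convergence.
\end{enumerate}

\subsection{Method of Proof}

In section~\ref{sec-id} we write $f_t$ as the marginal of an explicit probability density $P_t$ on collision trees. In section~\ref{sec-emp} we construct initial configurations that produce a prescribed tree, and so bound $\hat f_t^N$ from below by the marginal of an explicit function $\hat P^N_t$. In section~\ref{sec-conv} we show that $\liminf_N\hat P^N_t\geq P_t$ almost everywhere. As $P_t$ has mass one, this determines the limit.

The only tool beyond basic integration theory is the area formula \cite[Section 3.3]{EG}. If $F$ is a smooth map between Riemannian manifolds of equal dimension, $A$ is a Borel set and $h\geq0$ is Borel, then
\begin{equation}\label{eq-area}
\int_{F(A)}h\leq\int_A(h\circ F)\,|\det DF|,
\end{equation}
with equality if $F$ is injective on $A$.

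\subsection{Tree Set Up}

\begin{deff}
A \emph{tree} with $n\geq0$ collisions is a list
\[
\Phi=\big(z_0,(t_1,\nu_1,w_1),\dots,(t_n,\nu_n,w_n)\big)
\]
with $z_0=(x_0,v_0)\in Z$, $0<t_1<\dots<t_n<T$ and $(\nu_k,w_k)\in\Sph\times\R^3$. These lists form a set $\Tn$, which carries the product of Lebesgue and surface measures, written $\mathrm{d}\Phi$. Let $\MT$ be the disjoint union of the $\Tn$.
\end{deff}

A tree determines a path that does not depend on $\eps$. Recursively, let $(v_k,w_k')$ be the outgoing velocities given by \eqref{eq-rule} for $(v,w,\nu)=(v_{k-1},w_k,\nu_k)$. With $t_0=0$ and $t_{n+1}=\infty$, put
\[
v(s)=v_k\ \text{ for }t_k\leq s<t_{k+1},\qquad x(s)=x_0+\int_0^sv(r)\dd r,
\]
and $z(s)=(x(s),v(s))$. We call $\Phi$ \emph{incoming} if $(v_{k-1}-w_k)\cdot\nu_k>0$ for $k=1,\dots,n$.

\section{The Idealised Distribution}\label{sec-id}

For $\Phi\in\Tn$ and $t\in[0,T]$ define
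\begin{equation}\label{eq-P}
P_t(\Phi)=\one_{t_n\leq t}\,f_0(z_0)\,e^{-\int_0^tL_s(z(s))\dd s}\prod_{k=1}^nb_{t_k}(z(t_k^-),\nu_k,w_k).
\end{equation}
This vanishes unless $\Phi$ is incoming.

\begin{thm}\label{thm-id}
Equation \eqref{eq-boltz} has a unique solution $f$. For every $t\in[0,T]$, $P_t$ is a probability density on $\MT$, and for Borel $\varphi\geq0$,
\begin{equation}\label{eq-marg}
\pair{\varphi}{f_t}=\int_{\MT}\varphi(z(t))P_t(\Phi)\dd\Phi .
\end{equation}
\end{thm}

\begin{proof}
\emph{The series.} Define damped transport by
\[
(K(t,s)h)(S_{t-s}z)=h(z)\,e^{-\int_s^tL_r(S_{r-s}z)\dd r},
\]
and let $f_t=\sum_{n\geq0}f_t^{(n)}$, where
\begin{equation}\label{eq-series}
f^{(0)}_t=K(t,0)f_0,\qquad f^{(n)}_t=\int_0^tK(t,s)Q_s^+[f_s^{(n-1)}]\dd s .
\end{equation}
We claim that $\pair{\varphi}{f_t^{(n)}}=\int_{\Tn}\varphi(z(t))P_t\dd\Phi$. For $n=0$ this is the definition of $K$. For $n\geq1$, writing $z'=(x,v')$ and using \eqref{eq-dual}, the left side equals
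\[
\int_0^t\!\int_Zf_s^{(n-1)}(z)\iint b_s(z,\nu,w)\,e^{-\int_s^tL_r(S_{r-s}z')\dd r}\varphi(S_{t-s}z')\dd\nu\dd w\dd z\dd s .
\]
Applying the claim for $n-1$ and renaming $(s,\nu,w)$ as $(t_n,\nu_n,w_n)$ gives the right side. Summing over $n$ proves \eqref{eq-marg}.

\emph{Conservation of mass.} Let $\psi=\psi(v)\geq0$ and $h\geq0$. The fundamental theorem of calculus along characteristics gives
\[
\pair{\psi}{K(t,s)h}+\int_s^t\pair{\psi L_r}{K(r,s)h}\dd r=\pair{\psi}{h}.
\]
Hence, by Tonelli's theorem,
\begin{equation}\label{eq-bal}
\pair{\psi}{f_t^{(n)}}+\int_0^t\pair{\psi L_s}{f_s^{(n)}}\dd s=
\begin{cases}
\pair{\psi}{f_0},&n=0,\\[2pt]
\int_0^t\pair{\psi}{Q_s^+[f_s^{(n-1)}]}\dd s,&n\geq1 .
\end{cases}
\end{equation}
For $\psi=1$ these identities telescope to
\begin{equation}\label{eq-defect}
\sum_{k=0}^n\pair{1}{f_t^{(k)}}=1-\int_0^t\pair{L_s}{f_s^{(n)}}\dd s .
\end{equation}
So $\pair{1}{f_t}\leq1$, and we must show that the last integral tends to zero. (This is the usual criterion for honesty; compare \cite{ALM}.)

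Put $\rho=(|v|^2+|w|^2)^{1/2}$. Conservation of energy gives $|v'|\leq\rho$, and
\[
(\rho-|v|)\,|v-w|\leq(\rho-|v|)(\rho+|v|)=|w|^2 .
\]
Thus $\iint|v'|\,b_s\dd\nu\dd w\leq|v|L_s+\pi M_g$, and by \eqref{eq-dual}
\[
\pair{|v|}{Q_s^+[h]}\leq\pair{|v|L_s}{h}+\pi M_g\pair{1}{h}.
\]
Now take $\psi=|v|$ in \eqref{eq-bal}. By induction all terms are finite, and telescoping again yields
\begin{equation}\label{eq-first}
\pair{|v|}{f_t}\leq\pair{|v|}{f_0}+\pi M_gt .
\end{equation}
With \eqref{eq-L} this shows that $\sum_n\int_0^T\pair{L_s}{f_s^{(n)}}\dd s$ converges, so its terms tend to zero. By \eqref{eq-defect} and \eqref{eq-marg}, both $f_t$ and $P_t$ have mass one.

\emph{The equation.} Summing \eqref{eq-series} gives
\begin{equation}\label{eq-duh}
f_t=K(t,0)f_0+\int_0^tK(t,s)Q_s^+[f_s]\dd s .
\end{equation}
For functions with bounded mass and first moment, \eqref{eq-duh} is equivalent to \eqref{eq-mild}, by variation of constants along almost every characteristic. So $f$ is a solution, by \eqref{eq-first}. Any other solution $h\geq0$ also satisfies \eqref{eq-duh}, and iterating gives $h_t\geq\sum_{k\leq n}f_t^{(k)}$ for all $n$. Thus $h_t\geq f_t$, and since both have mass one they are equal.
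\end{proof}

\section{The Empirical Distribution}\label{sec-emp}

Let $b^\eps_t(z,\nu,w)=g_t(x+\eps\nu,w)[(v-w)\cdot\nu]_+$. For fixed $a\in U$ and $v\in\R^3$, consider the map
\begin{equation}\label{eq-coord}
(s,\nu,w)\longmapsto(a+sv+\eps\nu-sw,\ w).
\end{equation}
It gives the initial state of a free particle of velocity $w$ that touches the path $a+sv$ at time $s$ in direction $\nu$. The derivatives of its first component in $(s,\nu)$ are $v-w$, $\eps e_1$ and $\eps e_2$, where $e_1,e_2$ is an orthonormal basis of $\nu^\perp$. Its Jacobian is therefore $\eps^2|(v-w)\cdot\nu|$. On the set $(v-w)\cdot\nu\geq0$, the pull-back of $g_0$ times this Jacobian is $\eps^2b^\eps_s((a+sv,v),\nu,w)$.

\begin{deff}
For $\Phi\in\Tn$ and $\eps\geq0$, the path of the $k$-th \emph{partner} is
\[
y_k^\eps(s)=x(t_k)+\eps\nu_k+(s-t_k)\begin{cases}w_k,&s\leq t_k,\\ w_k',&s\geq t_k.\end{cases}
\]
The set $\G(\eps)$ of \emph{good} trees consists of the incoming $\Phi$ such that
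\[
|y_k^\eps(s)-x(s)|>\eps\quad\text{for all $k$ and all }s\in[0,T]\setminus\{t_k\}.
\]
The \emph{tube} of $\Phi$ and its probability are
\begin{gather*}
B_t^\eps(\Phi)=\{(y,w)\in Z:\ |y+sw-x(s)|\leq\eps\text{ for some }s\in[0,t]\},\\
\eta_t^\eps(\Phi)=\int_{B_t^\eps(\Phi)}g_0(y,w)\dd y\dd w .
\end{gather*}
\end{deff}

The set $\G(\eps)$ is Borel, because the trees violating the distance condition form the projection of a $\sigma$-compact set of pairs $(\Phi,s)$. For $\Phi\in\G(\eps)\cap\Tn$ with $n\leq N$, define
\begin{equation}\label{eq-Phat}
\hat P^N_t(\Phi)=\one_{t_n\leq t}\,f_0(z_0)\,\frac{N!\,\eps^{2n}}{(N-n)!}\,\big(1-\eta^\eps_t(\Phi)\big)^{N-n}\prod_{k=1}^nb^\eps_{t_k}(z(t_k^-),\nu_k,w_k),
\end{equation}
and let $\hat P^N_t=0$ on all other trees.

\begin{thm}\label{thm-emp}
For every $t\in[0,T]$ and every Borel set $\Omega\subset Z$,
\[
\hat f^N_t(\Omega)\geq\int_{\MT}\one_\Omega(z(t))\,\hat P^N_t(\Phi)\dd\Phi .
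\]
\end{thm}

\begin{proof}
For $\Phi\in\Tn$ let
\[
\Xi(\Phi)=\big(z_0,(y_1^\eps(0),w_1),\dots,(y_n^\eps(0),w_n)\big)\in Z^{n+1}.
\]
If $\Phi$ is good, the paths $x,y_1^\eps,\dots,y_n^\eps$ obey the laws of motion on $[0,T]$: the only contacts are at the times $t_k$, and there \eqref{eq-rule} holds. They are thus the actual motion of $n+1$ particles started at $\Xi(\Phi)$. Since $\Phi$ can be read off from this motion, $\Xi$ is injective on $\G(\eps)\cap\Tn$.

The $k$-th partner depends only on $z_0$ and the first $k$ triples of $\Phi$. As a function of the $k$-th triple it is the map \eqref{eq-coord}, with $v=v_{k-1}$ and $a=x(t_{k-1})-t_{k-1}v_{k-1}$. So $D\Xi$ is block triangular. By \eqref{eq-area}, $\Xi$ transforms the density $f_0\otimes g_0^{\otimes n}$ on $\Xi(\G(\eps)\cap\Tn)$ into
\[
f_0(z_0)\,\eps^{2n}\prod_{k=1}^nb^\eps_{t_k}(z(t_k^-),\nu_k,w_k).
\]

Now choose $n\leq N$ and an ordered list of distinct labels $i_1,\dots,i_n$ from $\{1,\dots,N\}$. Consider the event that, for some $\Phi\in\G(\eps)\cap\Tn$ with $t_n\leq t$ and $z(t)\in\Omega$,
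\[
(\omega_0,\omega_{i_1},\dots,\omega_{i_n})=\Xi(\Phi)\quad\text{and}\quad\omega_j\notin B^\eps_t(\Phi)\text{ for all other }j .
\]
On this event the other $N-n$ particles do not touch the tagged particle up to time $t$. The tagged particle therefore collides with exactly $i_1,\dots,i_n$, in this order, and is at $z(t)\in\Omega$ at time $t$. In particular, different lists give disjoint events. By independence, the condition on the other particles has probability $(1-\eta^\eps_t(\Phi))^{N-n}$ given $\Phi$. There are $N!/(N-n)!$ lists of length $n$, and adding the probabilities of all these events gives the stated bound.
\end{proof}

\begin{lem}\label{lem-tube}
For every tree $\Phi$ and every $t\in[0,T]$,
\[
N\eta_t^\eps(\Phi)\leq\frac{4\pi}{3}M_g\eps+\int_0^t\iint b^\eps_s(z(s),\nu,w)\dd\nu\dd w\dd s .
\]
\end{lem}

\begin{proof}
The points of the tube with $|y-x_0|\leq\eps$ have probability at most $\frac{4\pi}{3}M_g\eps^3$. Any other point of the tube has a first time $s\in(0,t]$ at which $y+sw=x(s)+\eps\nu$ for some $\nu\in\Sph$. The distance has left derivative at most zero at that time, so $(v(s^-)-w)\cdot\nu\geq0$. Hence $(y,w)$ is in the image of \eqref{eq-coord} for one of the straight pieces of the path. Apply \eqref{eq-area} to each piece and multiply by $N=\eps^{-2}$.
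\end{proof}

\section{Convergence}\label{sec-conv}

\subsection{Good trees}

The next proof splits a partner's velocity into its normal and tangential parts. This splitting underlies Carleman's representation \cite{Car}, and is used in the collision expansion of \cite{NWL}.

\begin{prop}\label{prop-good}
Almost every incoming tree belongs to $\G(\eps)$ for all sufficiently small $\eps>0$.
\end{prop}

\begin{proof}
Fix $1\leq k\leq n$. We first show that almost every $\Phi\in\Tn$ satisfies
\begin{equation}\label{eq-miss}
y_k^0(s)\neq x(s)\quad\text{for all }s\in[0,T]\setminus\{t_k\}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\nu_k^\perp$. Freeze all coordinates of $\Phi$ except $u=\Pi w_k$; in particular, freeze $w_k\cdot\nu_k$. By \eqref{eq-rule}, $v_k$ does not depend on $u$, so neither does the path $x(\cdot)$. Also $\Pi w_k'=\Pi w_k=u$. Let $X$ be a continuous lift of $x(\cdot)$ to $\R^3$. If $y_k^0(s)=x(s)$ for some $s\neq t_k$, then applying $\Pi$ gives
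\[
u=\frac{\Pi\big(X(s)-X(t_k)+m\big)}{s-t_k}\quad\text{for some }m\in\Z^3 .
\]
As $s$ and $m$ vary, the right side traces countably many locally Lipschitz curves, which do not depend on $u$. They have measure zero in the plane $\nu_k^\perp$. Fubini's theorem gives \eqref{eq-miss}.

Now let $\Phi$ be incoming and satisfy \eqref{eq-miss}. Choose $\delta>0$ such that $\delta|v_{k-1}-w_k|<1/4$ and no other collision time is within $\delta$ of $t_k$. The collision preserves the relative speed and reverses the normal relative velocity. So for $0<|s-t_k|\leq\delta$ and $\eps<1/4$, the difference $y^\eps_k(s)-x(s)$ is represented by a vector of length less than $1/2$ whose component along $\nu_k$ is
\[
\eps+|s-t_k|\,(v_{k-1}-w_k)\cdot\nu_k>\eps .
\]
On the compact set of $s\in[0,T]$ with $|s-t_k|\geq\delta$, \eqref{eq-miss} gives $|y^0_k(s)-x(s)|\geq c$ for some $c>0$. There $|y^\eps_k(s)-x(s)|\geq c-\eps>\eps$ once $\eps<c/2$. As there are finitely many $k$, the proposition follows.
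\end{proof}

\subsection{Proof of theorem~\ref{thm-main}}

Existence and uniqueness are part of theorem~\ref{thm-id}. Apply theorem~\ref{thm-emp} to $\Omega=\{\hat f^N_t\leq f_t\}$ and \eqref{eq-marg} to its complement. This gives $\int_Z\min(\hat f^N_t,f_t)\geq\int_{\MT}\min(\hat P^N_t,P_t)$. Since $|\alpha-\beta|=\alpha+\beta-2\min(\alpha,\beta)$ and both masses are at most one,
\begin{equation}\label{eq-tv}
\|\hat f^N_t-f_t\|_{L^1(Z)}\leq2-2\int_{\MT}\min(\hat P^N_t,P_t)\dd\Phi .
\end{equation}

Suppose the theorem fails. Then there are times $\tau_N\in[0,T]$ such that, along a subsequence, $\tau_N\to\tau$ and the left side of \eqref{eq-tv} at $t=\tau_N$ stays away from zero. All limits below are along this subsequence.

Fix $\Phi\in\Tn$ with $P_\tau(\Phi)>0$. Discarding a null set, we may assume that $n=0$ or $t_n<\tau$, and by proposition~\ref{prop-good} that $\Phi\in\G(\eps)$ for large $N$. Then $\one_{t_n\leq\tau_N}=1$ for large $N$, and $P_{\tau_N}(\Phi)\to P_\tau(\Phi)$. In \eqref{eq-Phat} we have $N!\,\eps^{2n}/(N-n)!\to1$, and $b^\eps\to b$ pointwise because $g_0$ is continuous in $x$. Along the path, $b^\eps$ is bounded by the integrable function $\bar g(w)(|w|+\max_k|v_k|)$. Lemma~\ref{lem-tube} and dominated convergence therefore give
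\[
\limsup_N N\eta^\eps_{\tau_N}(\Phi)\leq\int_0^\tau L_s(z(s))\dd s,
\]
whence
\[
\liminf_N\big(1-\eta^\eps_{\tau_N}(\Phi)\big)^{N-n}\geq e^{-\int_0^\tau L_s(z(s))\dd s}.
\]
Comparing \eqref{eq-Phat} with \eqref{eq-P}, we obtain
\[
\liminf_N\min(\hat P^N_{\tau_N},P_{\tau_N})\geq P_\tau\quad\text{almost everywhere on }\MT,
\]
the inequality being trivial where $P_\tau=0$. By Fatou's lemma and theorem~\ref{thm-id},
\[
\liminf_N\int_{\MT}\min(\hat P^N_{\tau_N},P_{\tau_N})\dd\Phi\geq\int_{\MT}P_\tau\dd\Phi=1 .
\]
So the right side of \eqref{eq-tv} at $t=\tau_N$ has upper limit at most zero, a contradiction. \qed

\section{Auxiliary Results}

\begin{lem}\label{lem-ac}
The measure $\hat f^N_t$ is absolutely continuous.
\end{lem}

\begin{proof}
Use the coordinates $\omega_0$ and $\xi=(\omega_j-\omega_0)_{1\leq j\leq N}$ on the group $Z^{N+1}$; this change preserves Lebesgue measure. The dynamics is invariant under translations and Galilean boosts. So whether the motion is defined up to time $t$ depends only on $\xi$, and the tagged state at time $t$ has the form $S_t\omega_0+F_t(\xi)$. For fixed $\xi$, this is a measure-preserving function of $\omega_0$. By Fubini's theorem, the initial data leading into a null set of $Z$ form a null set. It has probability zero because the initial law has a density.
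\end{proof}

The last result is not needed for theorem~\ref{thm-main}.

\begin{prop}\label{prop-meas}
Theorem~\ref{thm-main} holds for all probability densities $f_0,g_0$ satisfying \eqref{eq-mom}.
\end{prop}

\begin{proof}
Choose a Borel version of $g_0$ with $g_0\leq\bar g$ everywhere. Continuity was used only for the convergence $b^\eps\to b$ in the proof of theorem~\ref{thm-main}. Translations are continuous in $L^1$. After thinning the subsequence in that proof, we may therefore assume that $g_0(y+\eps\nu,w)\to g_0(y,w)$ for all $(y,w,\nu)$ outside a null set $E$. Changing $x_0$ translates the whole path $x(\cdot)$. By Fubini's theorem, almost every tree thus has $(x(t_k)-t_kw_k,w_k,\nu_k)\notin E$ for all $k$, and $(x(s)-sw,w,\nu)\notin E$ for almost every $(s,\nu,w)$. These are the only instances of $b^\eps\to b$ that the proof requires.
\end{proof}

\end{document}
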